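\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{A short proof of the sharp thresholds for NAC-colourings and stable cuts in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A connected graph has a flexible quasi-injective realisation in the plane exactly when it has a NAC-colouring. Clinch, Haslegrave, Huynh and Nixon proved that, with high probability, NAC-colourings and stable cuts disappear from the random graph process at the step when triangles first cover all the vertices. We give a short, self-contained proof of this hitting-time theorem and of the resulting sharp thresholds. A NAC-colouring of the random graph yields a small connected set that no triangle meets in exactly one vertex. One application of Janson's inequality and a geometric series show that such a set must be a single vertex.
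\end{abstract}

\section{Introduction}

How many random edges does a graph need before it cannot flex in the plane, wherever its vertices are placed? A \emph{realisation} of a graph $G$ in $\mathbb R^2$ assigns a point to each vertex. It is \emph{quasi-injective} if adjacent vertices receive different points. It is \emph{flexible} if the points can be moved continuously so that all edge lengths stay fixed while some other distance changes.

For generic realisations, the rigidity threshold of the random graph is known in every fixed dimension, by work of Lew, Nevo, Peled, and Raz~\cite{LNPR}. Special realisations may flex even when generic ones do not, as Dixon~\cite{Dixon} showed for $K_{3,3}$. Whether this happens is a combinatorial question. A \emph{NAC-colouring} is a red/blue colouring of the edges that uses both colours, and in which no cycle has exactly one edge of some colour. Grasegger, Legersk\'y, and Schicho~\cite{GLS} proved that a connected graph with at least one edge has a flexible quasi-injective realisation in $\mathbb R^2$ if and only if it has a NAC-colouring. One source of such colourings is a \emph{stable cut}, that is, a set $S$ of pairwise non-adjacent vertices for which $G-S$ is disconnected.

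We consider three properties of a graph:
\begin{itemize}[noitemsep]
\item[$\cN$:] it is connected and has no NAC-colouring;
\item[$\cS$:] it has no stable cut;
\item[$\cT$:] each of its vertices lies in a triangle.
\end{itemize}
Write $\tau_{\cN}$, $\tau_{\cS}$ and $\tau_{\cT}$ for their hitting times in the random graph process, and set
\[p_0=\sqrt[3]{\frac{2\log n}{n^2}}.\]
We give a new proof of the following two results of Clinch, Haslegrave, Huynh, and Nixon~\cite{CHHN}.

\begin{theorem}\label{thm:hitting}
Asymptotically almost surely, the random graph process satisfies $\tau_{\cN}=\tau_{\cS}=\tau_{\cT}$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
The function $p_0$ is a sharp threshold in $G(n,p)$ for $\cN$, for $\cS$, and for being connected with no flexible quasi-injective realisation in $\mathbb R^2$.
\end{theorem}

The proof in~\cite{CHHN}, which is the only earlier one we know of, first treats stable cuts by a separate counting argument. It then shows that a NAC-colouring has a nearly spanning monochromatic component, say a blue one. The remaining vertices are handled by a union bound over systems of red components and the stable sets in which these meet the blue component. A further structural lemma is needed to reach the hitting time, because the property obtained from the union bound is not monotone.

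We keep three ideas from~\cite{CHHN}: finding a large monochromatic component, using Cayley's formula on what lies outside it, and placing the hitting time between two binomial random graphs. The difference is that we then discard the colouring. All we retain is a connected set $U$ such that no triangle has exactly one vertex in $U$. This condition on triangles survives the deletion of edges, so no substitute for monotonicity is needed. It also mentions no set other than $U$, so the union bound has the single parameter $|U|$. Stable cuts need no probabilistic argument of their own, and the estimate we use for $U$ also gives the threshold for $\cT$.

\section{Preliminaries}

All graphs have vertex set $V=\{1,\dots,n\}$ with $n\geq3$, and logarithms are natural. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

We use the standard coupling of the random graph models. Give the pairs of vertices independent labels, each uniform on $[0,1]$. The pairs with label at most $p$ form the \emph{binomial random graph} $G(n,p)$. The pairs with the $t$ smallest labels form a graph $G_t$, and $(G_t)_{0\leq t\leq\binom n2}$ is the \emph{random graph process}. In particular, each $G(n,p)$ is one of the graphs $G_t$.

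A property $\mathcal P$ is \emph{monotone} if it is preserved by adding edges, and its \emph{hitting time} is $\tau_{\mathcal P}=\min\{t:G_t\in\mathcal P\}$. We call $p_0$ a \emph{sharp threshold} for $\mathcal P$ if, for each fixed $\varepsilon>0$, a.a.s.\ $G(n,p)\in\mathcal P$ when $p\geq(1+\varepsilon)p_0$, and a.a.s.\ $G(n,p)\notin\mathcal P$ when $p\leq(1-\varepsilon)p_0$.

Our one tool beyond first and second moments is Janson's inequality~\cite{JLR}, stated together with the lower bound that follows from Harris's inequality; see~\cite[Theorem~8.1.1]{AS}.

\begin{lemma}[Janson's inequality]\label{lem:janson}
Let $F_1,\dots,F_r$ be sets of pairs of vertices, and let $A_i$ be the event that all pairs in $F_i$ are edges of $G(n,p)$. Put $\mu=\sum_i\PP(A_i)$ and $\Delta=\sum\PP(A_i\cap A_j)$, the latter sum being over ordered pairs $(i,j)$ with $i\neq j$ and $F_i\cap F_j\neq\emptyset$. Then
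\[\prod_i\bigl(1-\PP(A_i)\bigr)\leq\PP(\text{no $A_i$ occurs})\leq e^{-\mu+\Delta/2}.\]
\end{lemma}

Given a red/blue edge-colouring of $G$, a \emph{red component} is the vertex set of a component of the spanning subgraph of red edges, and similarly for blue. Thus the components of each colour partition $V$. Call the colouring \emph{admissible} if no cycle has exactly one edge of some colour. The NAC-colourings are the admissible colourings that use both colours. The next facts are well known (compare~\cite{CHHN,GLS}).

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item A graph is in $\cN$ if and only if each of its admissible colourings has $V$ as a monochromatic component.
\item The properties $\cN$, $\cS$ and $\cT$ are monotone, and $\cN\subseteq\cS\subseteq\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A graph in $\cN$ is connected and its admissible colourings are constant, which gives one direction. Conversely, the condition for the all-blue colouring gives connectivity. Moreover, if $V$ is (say) a blue component of an admissible colouring, then there is no red edge, since it would close a cycle with a blue path.

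(b) Admissible colourings and stable cuts both restrict to spanning subgraphs. With (a), this shows that $\cN$ and $\cS$ are monotone, and $\cT$ clearly is.

Suppose $G$ has a stable cut $S$, and let $A$ be the vertex set of a component of $G-S$. Colour the edges meeting $A$ red and the rest blue. Vertices in $A$ meet only red edges, and vertices outside $A\cup S$ meet only blue edges, so $V$ is not a monochromatic component. If an edge were the only one of its colour on some cycle, then both its ends would meet both colours and so lie in $S$, which is impossible. Hence the colouring is admissible, and $G\notin\cN$ by (a).

Finally, if a vertex $v$ lies in no triangle, then either its neighbourhood is a stable cut, or $G$ is a star and $\{v\}$ is a stable cut.
\end{proof}

\section{The threshold for covering by triangles}

Call a non-empty set $U\subseteq V$ \emph{sheltered} in $G$ if no triangle of $G$ has exactly one vertex in $U$. A singleton is sheltered exactly when its vertex lies in no triangle. The following estimate is used for both thresholds.

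\begin{lemma}\label{lem:sheltered}
A given set $U$ of $k\geq1$ vertices is sheltered in $G(n,p)$ with probability at most
\[\exp\left(-(1-np^2)\,k\binom{n-k}{2}p^3\right).\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:janson} to the triangles of $K_n$ with exactly one vertex in $U$, for which $\mu=k\binom{n-k}{2}p^3$. Each of them shares an edge with $2(n-k-2)+(k-1)\leq2n$ others, and two triangles sharing an edge have five edges in total. Hence $\Delta\leq2np^2\mu$.
\end{proof}

The threshold for $\cT$ is classical; see Spencer~\cite{Spencer} and Ruci\'nski~\cite{Rucinski}. For completeness we include the usual moment argument.

\begin{proposition}\label{prop:triangle}
The function $p_0$ is a sharp threshold for $\cT$.
\end{proposition}

\begin{proof}
By monotonicity it is enough to consider $p=cp_0$ with $c>0$ fixed and $c\neq1$. Let $X$ count the vertices lying in no triangle. For $k\in\{1,2\}$ we have $\binom{n-k}{2}p^3=c^3\log n+o(1)$, and $np^2\log n=o(1)$. By Lemma~\ref{lem:sheltered}, a given $k$-set is therefore sheltered with probability at most $(1+o(1))n^{-kc^3}$. By the lower bound in Lemma~\ref{lem:janson}, a given vertex lies in no triangle with probability at least $(1-p^3)^{\binom{n-1}{2}}=(1+o(1))n^{-c^3}$. Any two vertices counted by $X$ form a sheltered set, so
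\[\EE X=(1+o(1))n^{1-c^3}\qquad\text{and}\qquad\EE[X(X-1)]\leq(1+o(1))(\EE X)^2.\]
If $c>1$ then $\PP(X>0)\leq\EE X=o(1)$. If $c<1$ then Chebyshev's inequality gives $\PP(X=0)\leq1/\EE X+o(1)=o(1)$.
\end{proof}

\section{The threshold for NAC-colourings and stable cuts}

Say that a graph is \emph{$z$-joined} if there is an edge between any two disjoint sets that each have at least $z$ vertices. We deduce the theorems from one deterministic lemma and one probabilistic lemma.

\begin{lemma}\label{lem:witness}
Let $0<z\leq n/6$, and let $G$ be a $z$-joined graph with $G\notin\cN$. Then $G$ has a sheltered set $U$ such that $G[U]$ is connected and $|U|<2z$.
\end{lemma}

Put $p_-=0.99p_0$ and $p_+=1.01p_0$, and let $G^-=G(n,p_-)$ and $G^+=G(n,p_+)$ be defined from the same labels.

\begin{lemma}\label{lem:random}
Asymptotically almost surely,
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
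\item $G^-$ is $(n/200)$-joined, and
\item there is no set $U$ with $2\leq|U|\leq n/100$ such that $U$ is sheltered in $G^-$ and $G^+[U]$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Lemma~\ref{lem:basic}(b) gives $\tau_{\cT}\leq\tau_{\cS}\leq\tau_{\cN}$, so we need only show that $H=G_{\tau_{\cT}}$ is a.a.s.\ in $\cN$. By Proposition~\ref{prop:triangle}, a.a.s.\ $G^-\notin\cT$ and $G^+\in\cT$, and hence $G^-\subseteq H\subseteq G^+$. Assume that this and both conclusions of Lemma~\ref{lem:random} hold. In particular, $H$ is $(n/200)$-joined.

If $H\notin\cN$, then Lemma~\ref{lem:witness} gives a set $U$ with $|U|<n/100$ that is sheltered in $H$ and has $H[U]$ connected. Since $H\in\cT$, we have $|U|\geq2$. But $U$ is also sheltered in the subgraph $G^-$, and it induces a connected graph in the supergraph $G^+$. This contradicts Lemma~\ref{lem:random}(b).
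\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
When $\tau_{\cN}=\tau_{\cS}=\tau_{\cT}$, monotonicity shows that each $G_t$, and so each $G(n,p)$, has all three of the properties $\cN,\cS,\cT$ or none of them. The thresholds for $\cN$ and $\cS$ thus follow from Theorem~\ref{thm:hitting} and Proposition~\ref{prop:triangle}. The remaining property in the statement is equivalent to $\cN$, by the theorem of~\cite{GLS} quoted in the introduction.
\end{proof}

We now turn to the two lemmas. The first rests on a fact about arbitrary colourings, which is essentially a result of Bal and DeBiasio~\cite[Theorem~1.3]{BD}. We include a direct proof.

\begin{lemma}\label{lem:big}
Let $0<z\leq n/6$. Every red/blue edge-colouring of a $z$-joined graph has a monochromatic component with more than $n-2z$ vertices.
\end{lemma}

\begin{proof}
Suppose not. Then some union $R$ of red components satisfies $2z\leq|R|\leq n-2z$. Indeed, take a single red component of size at least $2z$ if there is one. Otherwise take a minimal union of size at least $2z$, which has size less than $4z\leq n-2z$. Choose a union $B$ of blue components in the same way, and write $\overline R=V\setminus R$ and $\overline B=V\setminus B$.

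No red edge leaves $R$ and no blue edge leaves $B$. So there is no edge between $R\cap B$ and $\overline R\cap\overline B$, and one of these sets has fewer than $z$ vertices. Likewise one of $R\cap\overline B$ and $\overline R\cap B$ has fewer than $z$ vertices. The union of the two small sets is one of $R,\overline R,B,\overline B$. Each of these has at least $2z$ vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
By Lemma~\ref{lem:basic}(a), $G$ has an admissible colouring in which $V$ is not a monochromatic component. By Lemma~\ref{lem:big}, some component $B$, say a blue one, has $n-2z<|B|<n$. Let $U$ be the vertex set of any component of $G-B$. Then $G[U]$ is connected and $|U|<2z$.

Suppose that $uxy$ is a triangle with $u\in U$ and $x,y\notin U$. Then $x,y\in B$, and the edges $ux$ and $uy$ are red because they leave $B$. If $xy$ is blue, it is the only blue edge of the triangle. If $xy$ is red, it is the only red edge of the cycle that it forms with a blue path from $x$ to $y$. Both cases contradict admissibility, so $U$ is sheltered.
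\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
(a) There are at most $3^n$ pairs of disjoint sets. Since $np_-\to\infty$, the probability of failure is at most $3^n\exp\bigl(-p_-(n/200)^2\bigr)=o(1)$.

(b) Fix a set $U$ of size $k$, where $2\leq k\leq n/100$. Uniformly in $k$, we have
\[(1-np_-^2)\binom{n-k}{2}p_-^3\geq\bigl(0.99^5-o(1)\bigr)\log n\geq0.9\log n\]
for large $n$. By Lemma~\ref{lem:sheltered}, $U$ is sheltered in $G^-$ with probability at most $n^{-0.9k}$. By Cayley's formula, $U$ has $k^{k-2}$ possible spanning trees, so $G^+[U]$ is connected with probability at most $k^{k-2}p_+^{k-1}$. These two events are independent: the second depends only on the labels of pairs inside $U$, and the first depends on none of those labels.

We have $\binom nk\leq(en/k)^k$, and for large $n$ also $enp_+\leq n^{0.4}$ and $1/p_+\leq n^{2/3}$. Hence the probability that (b) fails is at most
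\[\sum_{2\leq k\leq n/100}\binom nk k^{k-2}p_+^{k-1}n^{-0.9k}
\leq\frac1{p_+}\sum_{k\geq2}\bigl(enp_+\,n^{-0.9}\bigr)^k
\leq n^{2/3}\sum_{k\geq2}n^{-k/2}=O(n^{-1/3}).\qedhere\]
\end{proof}

\section{Concluding remarks}

The argument also describes the NAC-colourings that exist shortly before the hitting time. Assume the conclusions of Lemma~\ref{lem:random}, and take any NAC-colouring of any graph $H$ with $G^-\subseteq H\subseteq G^+$. Let $B$ be its large component, say blue. The proof of Lemma~\ref{lem:witness} shows that every component of $H-B$ is sheltered, so each is a single vertex lying in no triangle. Edges inside $B$ are blue by admissibility, and edges leaving $B$ are red. The red edges are therefore exactly those meeting a stable set of vertices that lie in no triangle. This recovers the finding of~\cite{CHHN} that, just below the threshold, every NAC-colouring is \emph{stable} in the sense of that paper.

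Clinch, Haslegrave, Huynh, and Nixon also ask about cuts that induce a forest, about injective realisations, and about randomly perturbed graphs. We have not addressed these questions. For the last of them, note that Lemma~\ref{lem:witness} is deterministic: a $z$-joined graph with $0<z\leq n/6$ is in $\cN$ as soon as every connected set of fewer than $2z$ vertices meets some triangle in exactly one vertex.

\end{document}
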